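\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\PDM}{\mathsf{\#PlanarDefectMatch}}
\newcommand{\SDM}{\mathsf{\#SignedRestrMatch}}
\newcommand{\DetSum}{\mathsf{\#DetSum}}
\newcommand{\CubeDet}{\mathsf{\#CubeDet}}
\newcommand{\WSat}{\mathsf{\#WSat}}
\newcommand{\PerfMatch}{\mathsf{\#PerfMatch}}
\newcommand{\sW}[1]{\mathsf{\#W}[#1]}
\newcommand{\sWSAT}{\mathsf{\#W[SAT]}}
\newcommand{\sETH}{\mathsf{\#ETH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\usat}{usat}
\DeclareMathOperator{\Pf}{Pf}
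\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting planar matchings with $k$ unmatched vertices\\
is equivalent to summing determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of counting the matchings of a planar graph that leave
exactly $k$ vertices unmatched. Curticapean (ESA 2016) proved it
$\sW{1}$-hard and excluded running time $n^{o(k/\log k)}$ under the counting
exponential-time hypothesis, which has since been refuted.

We show that the problem is equivalent, with no change in $k$, to summing
$\det(A_1+\dots+A_k)$ over all ways of picking each matrix $A_t$ from a given
list. As a consequence it is $\sWSAT$-hard, and so $\sW{t}$-hard for every $t$,
even on bipartite graphs of maximum degree $3$. Moreover, an
$\OO(n^{k-\varepsilon})$ time algorithm for a single $k\ge2$ would count the
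satisfying assignments of arbitrary Boolean formulas exponentially faster than
exhaustive search. On the algorithmic side, we show that $\OO(n^k\log n)$
operations suffice over any field, for each fixed $k\ge3$.
\end{abstract}

\section{Introduction}

Counting perfect matchings is $\mathsf{\#P}$-complete by a theorem of
Valiant~\cite{Val79a}, but it takes only polynomial time on planar graphs,
where the FKT method expresses the count as a Pfaffian~\cite{TF61,Kas67}. The
method does not extend to matchings with unmatched vertices, which are called
\emph{defects}, or \emph{monomers} in statistical physics. Counting all
matchings of a planar graph is $\mathsf{\#P}$-complete~\cite{Jer87}, as is
counting its maximum matchings~\cite{MK20}, although the number of matchings of
a given size can be approximated efficiently~\cite{AASV21}.

To measure the cost of each defect, Curticapean~\cite{Cur16} studied the problem
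$\PDM$: given a planar graph $G$ on $n$ vertices and a number $k$, count the
matchings of $G$ with exactly $k$ defects. One can try all $\binom nk$ sets of
defects and run the FKT method for each. This paper asks whether that
enumeration can be avoided, and which computations the $k$ defects can express.

\subsection{Parameterized counting problems}

The main theorem of~\cite{Cur16} has two parts. The first states that $\PDM$ is
$\sW{1}$-hard with parameter $k$, that is, at least as hard as counting
$k$-cliques. This is the lowest level of the hierarchy
\[
\sW{1}\subseteq\sW{2}\subseteq\dots\subseteq\sWSAT ,
\]
see~\cite{FG04,FG06}. The last class is defined by its complete problem $\WSat$:
given an arbitrary Boolean formula and $k$, count the satisfying assignments
that set exactly $k$ variables to true.

The second part rules out time $n^{o(k/\log k)}$ under the counting
exponential-time hypothesis $\sETH$. In October 2026, this hypothesis was
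refuted by subexponential algorithms for CNF formulas of fixed
width~\cite{OAI26,Cla26}; see~\cite{MIT26} for an account. We therefore prove
equivalences that need no hypothesis. To read them as lower bounds on running
time, one may use the following statement.

\begin{quote}
\textbf{Formula hypothesis.} For no $\varepsilon>0$ can the satisfying
assignments of Boolean formulas with $\nu$ variables and size $s$ be counted in
time $2^{(1-\varepsilon)\nu}s^{\OO(1)}$.
\end{quote}

Assumptions of this kind were advocated in~\cite{AHVW16}. The formula hypothesis
follows from the corresponding hypothesis for deciding CNF formulas of
\emph{unbounded} width~\cite{CDL16}, which the recent algorithms leave
open~\cite[Section~1.2]{MIT26}.

\subsection{Perfect matchings in almost planar graphs}

Our problem belongs to a line of work on how far the FKT method reaches.
\begin{itemize}
\item Perfect matchings in graphs of genus $g$ can be counted in time
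$4^gn^{\OO(1)}$~\cite{GL99,Tes00}. Counting them is $\mathsf{\#P}$-hard on
$K_8$-minor-free graphs~\cite{CX22}, and the tractable minor-closed classes have
been classified~\cite{TW22}.
\item A graph is \emph{$k$-apex} if it becomes planar after deleting $k$
vertices. Curticapean and Xia~\cite{CX15} proved that counting perfect matchings
in such graphs is $\sW{1}$-hard, with an $n^{\Omega(k/\log k)}$ bound under
$\sETH$. The hardness of $\PDM$ in~\cite{Cur16} is derived from this result.
\item On planar graphs, $\tilde\OO(n^{\omega/2})$ arithmetic operations suffice,
where $\omega$ is the exponent of matrix multiplication~\cite{Yus08}.
Curticapean and Wang~\cite{CW26} recently proved this optimal in algebraic
models, by writing an $m\times m$ determinant as a weighted count of perfect
matchings in a planar graph with $\OO(m^2)$ vertices.
\end{itemize}
We know of no earlier hardness result beyond $\sW{1}$ for $k$ defects or $k$
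apices, and of no earlier bound that removes the factor $\log k$.

\subsection{From determinants to $k$ defects}

Without defects, planar matchings have the power of one determinant. We show
that each defect adds the power of one summation over a list.

\begin{problem}[$\DetSum$]
Given matrices $A_{t,i}\in\{-1,0,1\}^{m\times m}$ for $t\in[k]$ and $i\in[N]$,
compute
\begin{equation}\label{eq:D}
D=\sum_{(i_1,\dots,i_k)\in[N]^k}\det(A_{1,i_1}+\dots+A_{k,i_k}).
\end{equation}
The parameter is $k\ge1$.
\end{problem}

\begin{thm}\label{thm:main}
The problems $\PDM$ and $\DetSum$ are equivalent under polynomial-time Turing
reductions that leave $k$ unchanged, and $\WSat$ reduces to them in the same
way. In particular, $\PDM$ is $\sWSAT$-hard. All of this remains true on planar
bipartite graphs of maximum degree $3$ whose sides differ in size by $k$.
\end{thm}

Thus $\PDM$ does not lie in any class $\sW{t}$ unless all of $\sWSAT$ reduces to
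that class. Since $k$ is preserved, an $f(k)\cdot n^{o(k)}$ time algorithm would
also yield such algorithms for counting $k$-cliques and dominating sets of size
$k$. The equivalence extends to perfect matchings in $k$-apex graphs
(Corollary~\ref{cor:apex}).

Our reduction produces graphs whose size is nearly linear in $N$, and this lets
us locate the exponent of the running time. Let $\gamma_k$ be the infimum of all
$\gamma\ge1$ such that $\PDM$ with the fixed parameter $k$ can be solved in time
$\OO(n^\gamma)$. Call a matrix \emph{simple} if each entry is $0$, $\pm1$, or
$\pm x$ for a variable $x$. The problem $\CubeDet$ asks for
$\sum_{x\in\{0,1\}^\nu}\det B(x)$, given a simple $m\times m$ matrix $B$ in $\nu$
variables. Let $\sigma\in[0,1]$ be the infimum of all $\delta\ge0$ such that
$\CubeDet$ can be solved in time $2^{\delta\nu}(m+\nu)^{\OO(1)}$. (Related
exponential sums are studied in parameterized algebraic
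complexity~\cite{BE19,BBDM24}.)

\begin{thm}\label{thm:exponent}
We have $\gamma_k\ge\sigma k$ for all $k\ge1$, and
$\lim_{k\to\infty}\gamma_k/k=\sigma$. The formula hypothesis implies $\sigma=1$.
Under it, $\PDM$ therefore has no $\OO(n^{k-\varepsilon})$ time algorithm for
any fixed $k\ge2$ and $\varepsilon>0$.
\end{thm}

The first sentence of the theorem is unconditional: whatever the true cost of
$\CubeDet$ is, it determines the asymptotic cost per defect.

Both theorems are proved in Section~\ref{sec:hardness}. We draw the entries of a
determinant as wires and use a known planar gadget~\cite{CG14} that charges $-1$
for each crossing of two used edges. Such signed crossings also underlie the
reductions in~\cite{CX15,CX22}, and in~\cite{CW26} they produce the sign of a
permutation, as they do here. Our new step is to route all wires past $N$
possible positions of a defect. A defect changes the signs of the wires that
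pass above it, and at each position we are free to decide which wires these are.
One defect can thus select an entire matrix from a list.

\subsection{Constant time per set of defects}

Enumeration with the algorithm of~\cite{Yus08} takes
$\tilde\OO(n^{k+\omega/2})$ arithmetic operations. In
Section~\ref{sec:algorithm}, we share the linear algebra among the sets of
defects, so that for $k\ge4$ each set costs only a constant on average.

\begin{thm}\label{thm:algo}
Fix $k\ge3$. Given a planar graph with edge-weights from a field, the total
weight of its matchings with $k$ defects can be computed with $\OO(n^k\log n)$
operations, and with $\OO(n^k)$ operations if $k\ge4$. If all weights are
$\pm1$, the total weight can be computed as an integer in time
$n^{k+1}(\log n)^{\OO(1)}$. In particular, $\gamma_k\le k+1$.
\end{thm}

The extra factor $n$ over the integers comes from the length of the result. Both
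exponents are conditionally optimal.

\begin{thm}\label{thm:tight}
Fix $k\ge2$ and $0<\varepsilon<1$, and consider matchings with $k$ defects in
planar graphs.
\begin{enumerate}
\item If they can be counted modulo some fixed odd prime in time
$\OO(n^{k-\varepsilon})$, then satisfiability of Boolean formulas can be decided
in randomized time $2^{(1-\varepsilon/k)\nu}s^{\OO(1)}$.
\item If their total weight under edge-weights $\pm1$ can be computed in time
$\OO(n^{k+1-\varepsilon})$, then $\sigma<1$, and the formula hypothesis fails.
\end{enumerate}
\end{thm}

Table~\ref{tab} collects these bounds. For exact counting in unweighted graphs,
we do not determine where in $[k,k+1]$ the exponent lies.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|}
\textbf{exponent of $n$} & conditional lower bound & upper bound\\\hline
modulo a fixed odd prime & $k$ by Thm.~\ref{thm:tight} & $k$ by Thm.~\ref{thm:algo}\\\hline
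exact, unweighted & $k$ by Thm.~\ref{thm:exponent} & $k+1$ by Thm.~\ref{thm:algo}\\\hline
exact, edge-weights $\pm1$ & $k+1$ by Thm.~\ref{thm:tight} & $k+1$ by Thm.~\ref{thm:algo}\\\hline
\end{tabular}
\caption{\label{tab}Counting planar matchings with $k$ defects, for fixed $k\ge3$}
\end{table}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. For a statement $\varphi$, we let $[\varphi]$ be
$1$ if it holds and $0$ otherwise. Inputs to $\PDM$ are simple graphs, but
intermediate graphs may have parallel edges. A \emph{plane} graph comes with a
drawing without crossings, and $|H|$ counts the vertices and edges of $H$.

\subsection{Sums over matchings}

As in~\cite{Cur16}, $\usat(M)$ is the set of defects of a matching $M$, and
$\DM_k[G]$ is the set of matchings of $G$ with $k$ defects. For edge-weights
$w$, let $w(M)=\prod_{e\in M}w(e)$, and let $\PerfMatch(G)$ be the sum of $w(M)$
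over all perfect matchings. Given a set $P$ of \emph{permitted} vertices, define
\[
Z_k(G,P)=\sum_{M\in\DM_k[G],\ \usat(M)\subseteq P}w(M).
\]
A bipartite graph with sides $R$ and $C$ has \emph{surplus} $k$ if $|C|=|R|+k$.
In such a graph, a matching has $k$ defects if and only if it covers $R$.

We use two local operations. An \emph{odd subdivision} replaces an edge $e$ by a
path of odd length with new inner vertices. The first edge of the path gets
weight $w(e)$ and the others get weight $1$. A matching that covers the inner
vertices uses either all odd-numbered edges of the path, which corresponds to
using $e$, or all even-numbered ones. Hence $Z_k(G,P)$ is unchanged.

\begin{defn}
Let $v$ be a vertex of degree $d$ in a plane graph, and let
$\ell\ge\max(d,1)$. To \emph{stretch $v$ to $\ell$ copies}, replace it by a path
$v_1u_1v_2\dots u_{\ell-1}v_\ell$ with edges of weight $1$, and attach the
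$j$-th edge at $v$, in cyclic order, to $v_j$. The $v_j$ are the \emph{copies}
and the $u_j$ are the \emph{connectors}.
\end{defn}

Both operations preserve planarity, bipartiteness and surplus.

\begin{fact}\label{fact:stretch}
After stretching $v$, each matching that covers all connectors restricts to a
matching $M$ of the old graph. If $M$ covers $v$, it has exactly one such
extension, and this covers all copies. Otherwise it has exactly $\ell$ such
extensions, and the $j$-th leaves $v_j$ as the only unmatched copy.
\end{fact}
\begin{proof}
The connectors are matched to all copies but one, so at most one old edge at $v$
is used. For each $j$, the path without $v_j$ has a unique perfect matching.
\end{proof}

\subsection{Determinants and Pfaffians}

Two pairs $u<v$ and $u'<v'$ from an ordered set \emph{interleave} if
$u<u'<v<v'$ or $u'<u<v'<v$. The Pfaffian of a skew-symmetric matrix $K$ (always
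with zero diagonal) is
\begin{equation}\label{eq:pf}
\Pf K=\sum_{\Pi}(-1)^{\iota(\Pi)}\prod_{\{u<v\}\in\Pi}K_{uv},
\end{equation}
where $\Pi$ ranges over the partitions of the index set into pairs and
$\iota(\Pi)$ is the number of interleavings in $\Pi$. Adding a multiple of one
row to another, and doing the same for the corresponding columns, preserves
$\Pf K$.

An \emph{arithmetic formula} is built from variables and the constants $0,\pm1$
by sums and products. A Boolean formula turns into an arithmetic formula of
linear size with the same values on $0/1$ inputs, by writing $1-a$ for $\neg a$,
$ab$ for $a\wedge b$, and $1-(1-a)(1-b)$ for $a\vee b$.

\begin{lem}[\cite{Val79b,MSV04}]\label{lem:simple}
Given an arithmetic formula $f$ and a skew-symmetric matrix $K$ whose entries
are arithmetic formulas, we can compute in polynomial time simple matrices with
determinants $f$ and $f\cdot\Pf K$.
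\end{lem}
\begin{proof}
A branching program is an acyclic digraph with labeled arcs and two nodes $a,b$.
It computes the sum, over all paths from $a$ to $b$, of the product of the
labels. A formula gives a series-parallel program of linear size. Mahajan,
Subramanya and Vinay~\cite{MSV04} construct in polynomial time a program for the
Pfaffian whose labels are, up to sign, $1$ or entries of the matrix. Substitute
programs for these entries, and put the result in series with the program for
$f$. Subdivide arcs to remove parallel ones. If $U$ is the labeled adjacency
matrix of a program, then $\det(I-U)=1$, and the program computes
\[
\big((I-U)^{-1}\big)_{ab}=\det\begin{pmatrix}I-U&e_b\\-e_a^{T}&0\end{pmatrix}.
\qedhere
\]
\end{proof}

We encode a tuple $\bi=(i_1,\dots,i_k)\in[N]^k$ by the values
$z_{t,j}=[i_t=j]$ and call this assignment $z(\bi)$. On it, the formula
\begin{equation}\label{eq:dec}
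\mathrm{dec}(z)=\prod_{t=1}^{k-1}\ \sum_{j>j'}z_{t,j}\,z_{t+1,j'}
\end{equation}
takes the value $[i_1>\dots>i_k]$.

\begin{fact}\label{fact:lists}
If $B$ is a simple matrix in the variables $z_{t,j}$, then
$\sum_{\bi\in[N]^k}\det B(z(\bi))$ is the value of an instance of $\DetSum$ with
parameter $k$ that is computable in polynomial time.
\end{fact}
\begin{proof}
Let $A_{t,j}$ be the matrix of coefficients of $z_{t,j}$ in $B$. For $t=1$, add
the constant part of $B$. Each position of $B$ holds a single symbol, so all
entries lie in $\{-1,0,1\}$, and $B(z(\bi))=\sum_tA_{t,i_t}$.
\end{proof}

\subsection{Modular arithmetic}

By Chebyshev's bound, the odd primes up to some $x=\OO(\log\Delta)$ have a
product larger than $2\Delta$, for $\Delta\ge2$. An integer of absolute value at
most $\Delta$ is determined by its residues modulo these primes. Conversion
between an integer and its residues modulo pairwise coprime numbers takes time
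linear in the total bit length, up to polylogarithmic factors, in both
directions~\cite[Chapter~10]{GG13}.

\section{Hardness of $\PDM$}\label{sec:hardness}

The proof of Theorem~\ref{thm:main} passes through a signed problem with
restricted defects.

\begin{problem}[$\SDM$]
Given a plane bipartite multigraph $H$ with sides $R,C$, surplus $k$ and
edge-weights $\pm1$, together with a set $P\subseteq C$, compute $Z_k(H,P)$.
\end{problem}

We establish the following reductions in order, none of which changes $k$:
\begin{equation}\label{eq:chain}
\WSat\le\DetSum\le\SDM\le\PDM\le\DetSum .
\end{equation}

\subsection{From $\WSat$ to $\DetSum$}

\begin{lem}\label{lem:wsat}
Given a Boolean formula $\varphi(x_1,\dots,x_N)$ and $k\in[N]$, we can compute in
polynomial time an instance of $\DetSum$ with parameter $k$ whose value is the
number of satisfying assignments of $\varphi$ with exactly $k$ true variables.
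\end{lem}
\begin{proof}
Turn $\varphi$ into an arithmetic formula, substitute $x_j=\sum_tz_{t,j}$, and
multiply by $\mathrm{dec}(z)$. On $z(\bi)$, the result is $1$ if
$i_1>\dots>i_k$ and setting exactly $x_{i_1},\dots,x_{i_k}$ to true satisfies
$\varphi$. Otherwise it is $0$. Apply Lemma~\ref{lem:simple} and
Fact~\ref{fact:lists}.
\end{proof}

\subsection{From $\DetSum$ to $\SDM$}

We first allow crossings. In our drawings, each crossing is a point where
exactly two distinct edges cross, and $\crs(M)$ is the number of such points at
which both edges belong to $M$. For a drawn graph $H$, let
\[
Z^\times_k(H,P)=\sum_{M\in\DM_k[H],\ \usat(M)\subseteq P}(-1)^{\crs(M)}w(M).
\]

\begin{lem}\label{lem:wires}
Given an instance of $\DetSum$ with value $D$, we can construct a drawn
unweighted bipartite multigraph $H$ of surplus $k$ and a subset $P$ of its
larger side such that $Z_k^\times(H,P)=2^mD$. The number of vertices, edges and
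crossings is $\OO(k^3m^4N)$, and the construction takes time
$N(km\log 2N)^{\OO(1)}$.
\end{lem}
\begin{proof}
For each $\alpha\in\{-1,0,1\}$, fix signs
$\eta_1(\alpha),\eta_2(\alpha)\in\{-1,1\}$ whose sum is $2\alpha$.

\emph{The graph.} Create vertices $r_1,\dots,r_m\in R$ and $c_1,\dots,c_m\in C$.
For each tuple $e=(a,b,t,j)\in[m]\times[m]\times[k]\times[2]$, add an edge from
$r_a$ to $c_b$, which we call a \emph{wire}. Let $W$ be the set of these $2km^2$
wires. For $t'\in[k]$ and $i\in[N]$, assign to $e$ the sign
\[
y_e(t',i)=\begin{cases}\eta_j(A_{t,i}[a,b])&\text{if }t'=t,\\
1&\text{otherwise.}\end{cases}
\]
For all $a,b\in[m]$ and $\bi\in[N]^k$, we then have
\begin{equation}\label{eq:entry}
\sum_{\text{wires }e\text{ from }r_a\text{ to }c_b}\ \prod_{t'=1}^ky_e(t',i_{t'})
=2\sum_{t=1}^kA_{t,i_t}[a,b].
\end{equation}
Next, for each $t\in[k]$, add a \emph{hub} $h_t\in C$. For each
$(t,i)\in[k]\times[N]$, add a \emph{station} $s_{t,i}\in R$, a \emph{leaf}
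$d_{t,i}\in C$, and the edges $h_ts_{t,i}$ and $s_{t,i}d_{t,i}$. Let $P$ be the
set of leaves. The surplus is $k$.

\emph{The drawing.} Place $r_1,\dots,r_m$ from bottom to top on the vertical
line $x=0$, and $c_1,\dots,c_m$ from bottom to top on the line $x=kN+1$. Station
$s_{t,i}$ lies on the line $x=(t-1)N+i$. Each wire runs monotonically from left
to right. It passes above $s_{t,i}$ if $y_e(t,i)=-1$, and below it otherwise.

To realize this, fix a suitable vertical order of the wires on each station's
line. Next to the two outer lines, order the wires by their endpoints. Between
consecutive lines, move from one order to the next by at most $|W|^2$ swaps of
neighboring wires, and draw each swap as a crossing.

Put each leaf so close to its station that their edge is uncrossed. The edge
$s_{t,i}h_t$ goes straight up from the station until it is above all wires, and
then on to $h_t$. The stations of each hub are consecutive, so these last pieces
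can be drawn without crossings. Thus $s_{t,i}h_t$ crosses each wire with
$y_e(t,i)=-1$ once, and it crosses nothing else. In total there are
$\OO(kN|W|^2)$ crossings.

\emph{The sum.} Let $M$ be a matching with $k$ defects, all in $P$. Each hub
$h_t$ is matched to a station $s_{t,i_t}$. The leaf $d_{t,i_t}$ is then a
defect, and all other stations are matched to their leaves. The remaining edges
of $M$ are wires $e_1,\dots,e_m$, where $e_a$ joins $r_a$ to $c_{\pi(a)}$ for a
permutation $\pi$. Conversely, every choice of $\bi$, $\pi$ and such wires gives
exactly one matching of this kind.

Each crossing of two wires reverses their vertical order. So for $a<a'$, the
wires $e_a$ and $e_{a'}$ cross an odd number of times exactly if
$\pi(a)>\pi(a')$. Including the crossings with the $k$ hub edges of $M$, we get
\[
(-1)^{\crs(M)}=\sgn(\pi)\prod_{a=1}^m\prod_{t=1}^ky_{e_a}(t,i_t).
\]
Fix $\bi$ and sum over $\pi$ and the wires. By~\eqref{eq:entry}, the result is
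$\det(2\sum_tA_{t,i_t})$. Summing over $\bi$ gives $2^mD$.
\end{proof}

The crossings are removed by a bipartite gadget, which is the one from
\cite{CG14,CW26} up to the placement of signs. We verify it for completeness.

\begin{lem}\label{lem:cross}
Let $H$ be an edge-weighted bipartite multigraph of surplus $k$, drawn with
$\chi$ crossings, and let $P\subseteq C$. In nearly linear time, we can construct
a plane bipartite multigraph $H'$ of surplus $k$ and size $\OO(|H|+\chi)$ with
$Z_k(H',P)=Z_k^\times(H,P)$. Each edge of $H$ passes its weight to one edge of
$H'$, and all other weights are $\pm1$.
\end{lem}
\begin{proof}
Apply an odd subdivision to each edge with $j\ge1$ crossings, using a path of
length $2j+3$ whose edges number $3,5,\dots,2j+1$ carry one crossing each. This
preserves $Z_k^\times$. Every crossing now involves two edges $r_1c_1$ and
$r_2c_2$ of weight $1$, with $r_1,r_2\in R$ and $c_1,c_2\in C$. Their four
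endpoints are distinct, and we may place them on a small circle around the
crossing. They appear in the order $r_1,r_2,c_1,c_2$ in one of the two
directions.

Delete the two edges and add new vertices $r\in R$ and $c\in C$, which are not
permitted. Add the edges $rc,\ r_1c,\ r_2c,\ rc_1,\ rc_2$ with weight $1$, and
the edges $r_1c_2,\ r_2c_1$ with weight $-1$. This gadget is the $2\times3$ grid
with rows $r_1,c,r_2$ and $c_2,r,c_1$, so it fits into the circle without
crossings.

For $T\subseteq\{r_1,r_2,c_1,c_2\}$, let $g(T)$ be the total weight of the
matchings in the gadget that cover exactly $T\cup\{r,c\}$. It is zero unless $T$
has equally many vertices on both sides. The other values are
\begin{gather*}
g(\emptyset)=g(\{r_1,c_1\})=g(\{r_2,c_2\})=1,\qquad
g(\{r_1,c_2\})=g(\{r_2,c_1\})=1-1=0,\\
g(\{r_1,r_2,c_1,c_2\})=1-1-1=-1 .
\end{gather*}
The last line sums over the matchings $\{r_1c_2,r_2c_1,rc\}$,
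$\{r_1c_2,r_2c,rc_1\}$ and $\{r_2c_1,r_1c,rc_2\}$. So the gadget acts like the
two deleted edges, with a factor $-1$ if both are used. Replacing all crossings
in this way proves the lemma.
\end{proof}

\subsection{From $\SDM$ to $\PDM$}

In~\cite{Cur16}, defects are excluded from a set of vertices by attaching
gadgets and interpolating. We work modulo $q$ instead, which also lets us remove
negative weights by Valiant's method~\cite{Val79a}.

\begin{lem}\label{lem:unweighted}
Given an instance $(H,P,k)$ of $\SDM$ and an integer $q\ge2$, we can construct a
simple unweighted planar bipartite graph $G$ of maximum degree at most $3$,
surplus $k$ and size $\OO(q^2|H|)$ with
\[
\#\DM_k[G]\equiv Z_k(H,P)\pmod q .
\]
The running time is nearly linear in $q^2|H|$.
\end{lem}
\begin{proof}
First replace each edge of weight $-1$ by $q-1$ parallel edges of weight $1$.
This preserves $Z_k(H,P)$ modulo $q$.

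Then stretch each $v\in R$ to $\max(\deg v,1)$ copies, leaving $P$ as it is. Call
the result $H_1$. Its size is $\OO(q|H|)$, and the vertices on its smaller side
have degree at most $3$. Every matching counted by $Z_k(H_1,P)$ covers all
copies and connectors, so this step preserves $Z_k$ by Fact~\ref{fact:stretch}.

Finally, stretch each vertex $v$ on the larger side of $H_1$ to $\ell_v$ copies.
Here $\ell_v$ is the least integer with $\ell_v\ge\max(\deg v,1)$ and
$\ell_v\equiv[v\in P]\pmod q$. The resulting graph $G$ is simple and has the
stated degree, surplus and size. The connectors from this last step lie on the
smaller side, so every matching with $k$ defects covers them.
Fact~\ref{fact:stretch} gives
\[
\#\DM_k[G]=\sum_{M\in\DM_k[H_1]}\ \prod_{v\in\usat(M)}\ell_v
\equiv Z_k(H_1,P)\pmod q.\qedhere
\]
\end{proof}

Since $|Z_k(H,P)|\le2^{|H|}$, Chinese remaindering now gives the third reduction
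in~\eqref{eq:chain}. For the instances we need, much smaller moduli suffice.

\begin{lem}\label{lem:combined}
An instance of $\DetSum$ can be solved in time $N(km\log2N)^{\OO(1)}$ with
$(km\log2N)^{\OO(1)}$ oracle calls to $\PDM$ with the same parameter $k$. Each
call is on a bipartite graph with maximum degree at most $3$, surplus $k$ and at
most $N(km\log2N)^{\OO(1)}$ vertices. To compute $D$ modulo a fixed odd prime,
one call modulo that prime suffices.
\end{lem}
\begin{proof}
For an odd prime $q$, Lemmas~\ref{lem:wires}, \ref{lem:cross}
and~\ref{lem:unweighted} give a graph $G$ with $\OO(q^2k^3m^4N)$ vertices and
$\#\DM_k[G]\equiv2^mD\pmod q$. This determines $D$ modulo $q$. Since
$|D|\le N^km!\,k^m$, the odd primes up to $\OO(k\log2N+m\log2km)$ determine $D$.
\end{proof}

\subsection{From $\PDM$ back to $\DetSum$}

For the converse, we need a Pfaffian that depends on the defects in an explicit
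way. That defects act by changing signs goes back to the study of monomer
correlations~\cite{FS63}, and Pfaffian signs are treated through crossings
in~\cite{Tes00}. We use a version for drawings on two pages, which will also
serve in Section~\ref{sec:algorithm}.

\begin{lem}\label{lem:book}
Given an edge-weighted planar graph $G$ on $n$ vertices, we can compute in time
$\OO(n^2)$ a simple edge-weighted graph $G'$ on the vertex set $[n']$ and an
identification of $V(G)$ with a set $P\subseteq[n']$ such that:
\begin{enumerate}
\item $n'=\OO(n)$, $n'\equiv n\pmod2$, and $G'$ has maximum degree at most $3$.
\item Each edge of $G'$ is labeled \emph{upper} or \emph{lower}, and no two
edges with the same label interleave.
\item $\PerfMatch(G'-X)=\PerfMatch(G-X)$ for all $X\subseteq P$.
\end{enumerate}
Every weight of $G'$ is $1$ or a weight of $G$.
\end{lem}
\begin{proof}
Stretch each vertex $v$ to $\max(\deg v,1)$ copies, and identify $v$ with its
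first copy. By Fact~\ref{fact:stretch}, the third property holds.

Every planar graph can be drawn without edge crossings so that its vertices lie
on a horizontal line and each edge crosses this line at most once, and such a
drawing can be found in quadratic time~\cite{KW02,DDLW05}. Take such a drawing of
the stretched graph. Wherever an edge crosses the line, subdivide it by two
vertices that are consecutive on the line. This is an odd subdivision, so it
preserves the third property. Number the vertices from left to right and label
each edge by its half-plane. An edge between consecutive vertices interleaves
with no edge and may get either label. Each operation adds an even number of
vertices.
\end{proof}

If $n+k$ is odd, there are no matchings with $k$ defects, so assume it is even.
For a tuple $\bi$ of $k$ positive integers, define a skew-symmetric matrix
$K(\bi)$ of order $n'+k$ by setting, for $u<v$,
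\begin{equation}\label{eq:K}
K(\bi)_{uv}=\begin{cases}
(-1)^{v-u-1}\,w(uv)&\text{if }uv\text{ is a lower edge},\\
(-1)^{|\{t\,:\,u<i_t<v\}|}\,w(uv)&\text{if }uv\text{ is an upper edge},\\
[u=i_t]&\text{if }u\le n'\text{ and }v=n'+t,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:pfaffian}
If $n'\ge i_1>\dots>i_k\ge1$, then
$\Pf K(\bi)=\PerfMatch(G'-\{i_1,\dots,i_k\})$.
\end{lem}
\begin{proof}
A partition $\Pi$ with a nonzero term in~\eqref{eq:pf} consists of the $k$
\emph{extra} pairs $\{i_t,n'+t\}$ and a perfect matching $M$ of
$G'-\{i_1,\dots,i_k\}$. The extra pairs are nested, because $\bi$ is decreasing.
Two upper edges never interleave, and neither do two lower edges. So each
interleaving in $\Pi$ either involves exactly one lower edge, or involves an
upper edge and an extra pair.

Consider a lower edge $uv\in M$. Each of the $v-u-1$ indices between $u$ and $v$
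is paired either with another such index or with one outside. Hence the number
of pairs that interleave with $uv$ has the parity of $v-u-1$. An upper edge $uv$
interleaves with $\{i_t,n'+t\}$ exactly if $u<i_t<v$. The signs in~\eqref{eq:K}
thus multiply to $(-1)^{\iota(\Pi)}$, and the term of $\Pi$ is $w(M)$.
\end{proof}

Together, the two lemmas show that
\begin{equation}\label{eq:sumpf}
\sum_{M\in\DM_k[G]}w(M)=\sum_{\bi\in P^k,\ i_1>\dots>i_k}\Pf K(\bi).
\end{equation}

\begin{lem}\label{lem:converse}
Given an unweighted planar graph $G$ and $k\in[n]$, we can compute in polynomial
time an instance of $\DetSum$ with parameter $k$, and an instance of $\CubeDet$
with $\nu\le k(\log_2n+\OO(1))$ variables, that both have the value
$\#\DM_k[G]$.
\end{lem}
\begin{proof}
Use the variables $z_{t,j}$ with $j\in[n']$. Each entry of $K(\bi)$ is the value
on $z(\bi)$ of an arithmetic formula of polynomial size. For an upper edge $uv$,
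this formula is $\prod_t(1-2\sum_{u<j<v}z_{t,j})$, and the other cases are
immediate. The formula
\[
f=\mathrm{dec}(z)\cdot\prod_{t=1}^k\sum_{j\in P}z_{t,j}
\]
is the indicator of the summation range in~\eqref{eq:sumpf}. Apply
Lemma~\ref{lem:simple} to $f\cdot\Pf K$, followed by Fact~\ref{fact:lists}. This
gives the first instance.

For the second, write each $i_t-1$ with $\lceil\log_2n'\rceil$ bits. Before
applying Lemma~\ref{lem:simple}, replace $z_{t,j}$ by the product of factors $x$
or $1-x$ that tests whether these bits encode $j-1$. If some block of bits
encodes no index in $[n']$, then $f$ vanishes.
\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:wsat} reduces $\WSat$ to $\DetSum$. Lemma~\ref{lem:combined}
reduces $\DetSum$ to $\PDM$ on the stated class of graphs, and
Lemma~\ref{lem:converse} reduces $\PDM$ on all planar graphs to $\DetSum$. Each
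reduction runs in polynomial time and keeps $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Fix $k$ and $\gamma>\gamma_k$, and let $B$ be an instance of $\CubeDet$. Adding
fewer than $k$ unused variables multiplies its value by a known power of two, so
we may assume that $k$ divides $\nu$. As in~\cite{PW10}, split the variables into
$k$ equal blocks and list the $N=2^{\nu/k}$ assignments to each block. Obtain
$A_{t,i}$ from $B$ by evaluating block $t$ at its $i$-th assignment and replacing
all other variables by $0$. For $t>1$, also replace the constant entries of $B$
by $0$. Then~\eqref{eq:D} equals $\sum_x\det B(x)$. By
Lemma~\ref{lem:combined}, we can compute it in time
\[
N^\gamma(m+\nu)^{\OO(1)}=2^{\gamma\nu/k}(m+\nu)^{\OO(1)}.
\]
Hence $\sigma\le\gamma_k/k$.

Conversely, let $\delta>\sigma$. By Lemma~\ref{lem:converse}, we can solve $\PDM$
in time $2^{\OO(k)}n^{\delta k+c}$, where $c$ depends on $\delta$ but not on $k$.
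So $\limsup_k\gamma_k/k\le\delta$, and the limit is $\sigma$.

By Lemma~\ref{lem:simple}, counting the satisfying assignments of a Boolean
formula reduces in polynomial time to $\CubeDet$ with the same variables. Thus
$\sigma<1$ contradicts the formula hypothesis.
\end{proof}

\begin{cor}\label{cor:apex}
Counting perfect matchings in an unweighted graph $G$, given a set $A$ of $k$
vertices such that $G-A$ is planar, is equivalent to $\DetSum$ under
parameterized Turing reductions that do not increase $k$.
\end{cor}
\begin{proof}
As observed in~\cite{Cur16}, adding $k$ independent vertices adjacent to all
vertices of a planar graph turns each matching with $k$ defects into $k!$ perfect
matchings. So hardness follows from Theorem~\ref{thm:main}.

For the converse, enumerate the matchings of $G[A]$ and, for each, all orderings
$a_1,\dots,a_{k'}$ of the vertices of $A$ that it leaves unmatched. If $k'=0$,
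use the FKT method. Otherwise run the proof of Lemma~\ref{lem:converse} on $G-A$
with parameter $k'$, restricting the $t$-th sum over $P$ in $f$ to the neighbors
of $a_t$. Each perfect matching of $G$ is counted once, namely for the ordering
in which the partners of $a_1,\dots,a_{k'}$ decrease.
\end{proof}

\section{Sharing work among the sets of defects}\label{sec:algorithm}

Moving a defect by one position changes only a bounded number of entries of the
matrix~\eqref{eq:K}. We use this to evaluate all Pfaffians in~\eqref{eq:sumpf} by
one recursion, which eliminates an index once its row has stopped changing.
Recursions of this kind are familiar from nested dissection~\cite{Yus08} and from
Harvey's matching algorithm~\cite{Har09}. The following lemma performs the
elimination without any assumption of invertibility.

\begin{lem}\label{lem:compress}
Let $B$ be a skew-symmetric matrix over a field, indexed by an ordered set $J$,
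and let $T\subseteq J$. With $\OO(|J|^3)$ operations we can compute a scalar $c$
and a skew-symmetric matrix $B'$, indexed by a set $J'$ with
$T\subseteq J'\subseteq J$ and $|J'|\le2|T|$, such that
\[
\Pf(B+\Delta)=c\cdot\Pf(B'+\Delta)
\]
for every skew-symmetric $\Delta$ supported on $T\times T$.
\end{lem}
\begin{proof}
Start with $c=1$. Suppose that $B_{uv}\ne0$ for some $u,v\in J\setminus T$. By
adding multiples of the rows and columns $u,v$ to the others, clear all entries
in these rows and columns except $B_{uv}$ and $B_{vu}$. These operations preserve
$\Pf(B+\Delta)$. They also leave $\Delta$ unchanged, since its rows and columns
$u,v$ are zero. Now every nonzero term of~\eqref{eq:pf} pairs $u$ with $v$. We
can therefore delete both indices and multiply $c$ by $\pm B_{uv}$, where the
sign depends only on the positions of $u$ and $v$ in $J$. This step takes
$\OO(|J|^2)$ operations.

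Repeat until $B$ vanishes on $(J\setminus T)\times(J\setminus T)$. If
$|J\setminus T|\le|T|$, we are done. Otherwise every partition into pairs has a
pair inside $J\setminus T$, so $\Pf(B+\Delta)=0$ for all $\Delta$. In this case,
return $c=0$ and the zero matrix on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Compute $G'$ by Lemma~\ref{lem:book}, and let $L$ be the least power of two with
$L\ge n'$. A \emph{box of side $r$} is a product $Q=I_1\times\dots\times I_k$ of
intervals of length $r$ obtained from $[L]$ by repeated halving. Let $\bi_Q$ be
its smallest corner. Let $T_Q$ consist of the indices $n'+1,\dots,n'+k$, the
vertices of $G'$ in $I_1\cup\dots\cup I_k$, and the neighbors of those vertices.
Since $G'$ has maximum degree at most $3$, we have $|T_Q|\le5kr$.

For $\bi\in Q$, the matrix $K(\bi)-K(\bi_Q)$ is supported on $T_Q\times T_Q$.
Indeed, entries of lower edges are constant. If neither end of an upper edge $uv$
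lies in $I_t$, then $[u<i_t<v]$ is constant for $i_t\in I_t$. The entry at
$(u,n'+t)$ can vary only if $u\in I_t$.

For each box $Q$, we compute a scalar $c_Q$ and a skew-symmetric matrix $B_Q$ of
order at most $2|T_Q|$, whose index set contains $T_Q$, such that
\begin{equation}\label{eq:inv}
\Pf K(\bi)=c_Q\cdot\Pf\big(B_Q+K(\bi)-K(\bi_Q)\big)\qquad\text{for all }\bi\in Q.
\end{equation}
For $Q=[L]^k$, take $c_Q=1$ and $B_Q=K(\bi_Q)$. Given the data for a box $Q$ of
side $r>1$, let $Q'$ be one of its $2^k$ subboxes of side $r/2$. Then
$T_{Q'}\subseteq T_Q$. Apply Lemma~\ref{lem:compress} to the matrix
$B_Q+K(\bi_{Q'})-K(\bi_Q)$ and the set $T_{Q'}$, and put $B_{Q'}=B'$ and
$c_{Q'}=c\cdot c_Q$. Taking $\Delta=K(\bi)-K(\bi_{Q'})$ shows
that~\eqref{eq:inv} holds for $Q'$. Only entries of $K$ in $T_Q\times T_Q$ are
needed, so for fixed $k$ this step takes $\OO(r^3)$ operations.

If $Q=\{\bi\}$ has side $1$, then $\Pf K(\bi)=c_Q\Pf B_Q$, and $B_Q$ has bounded
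order. So we obtain all terms of~\eqref{eq:sumpf}. There are $(L/r)^k$ boxes of
side $r$, and the number of operations is
\[
\OO\Big(\sum_{r=1,2,4,\dots,L}(L/r)^k\,r^3\Big)=
\begin{cases}\OO(n^3\log n)&\text{if }k=3,\\ \OO(n^k)&\text{if }k\ge4.\end{cases}
\]
With weights $\pm1$, the result has absolute value at most
$2^{|E(G)|}\le2^{3n}$. We run the algorithm modulo all odd primes up to $\OO(n)$
and recover the integer by Chinese remaindering.
\end{proof}

It remains to show that these bounds are tight. For the integer bound, we let the
length of the result play the role of one more defect.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For the first part, let $p$ be the prime. As in the proof of
Theorem~\ref{thm:exponent}, but with the last sentence of
Lemma~\ref{lem:combined}, we can count the satisfying assignments of a formula
modulo $p$ in time $2^{(1-\varepsilon/k)\nu}s^{\OO(1)}$. By Valiant and
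Vazirani~\cite{VV86}, adding $\OO(\nu)$ random parity constraints to a
satisfiable formula leaves exactly one satisfying assignment with probability
$\Omega(1/\nu)$. Each constraint is a formula of size $\OO(\nu^2)$ in the same
variables, and an unsatisfiable formula stays unsatisfiable. So $\OO(\nu)$ trials
decide satisfiability with bounded error.

For the second part, split an instance of $\CubeDet$ into $k+1$ lists of length
$N=2^{\lceil\nu/(k+1)\rceil}$ as before. Below, $\lambda$ stands for factors
polynomial in $m+\nu$. For $j\in[N]$, let $D_j$ be the part of the sum in which
the last index is $j$. Let $q_j$ be the least power of the $j$-th odd prime that
exceeds $2N^km!\,(k+1)^m$. Then $D_j$ is determined by its residue modulo $q_j$,
and the $q_j$ have $N\lambda$ bits in total. In time $N\lambda$, we compute a
matrix $A^*$ of nonnegative integers with $N\lambda$ bits such that
$A^*\equiv A_{k+1,j}\pmod{q_j}$ for all $j$.

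Apply the construction of Lemma~\ref{lem:wires} to the first $k$ lists. For all
$a,b\in[m]$, include one more wire from $r_a$ to $c_b$, which has weight
$2A^*[a,b]$ and passes below all stations. With each wire counted with its
weight, this adds $2A^*[a,b]$ to the right side of~\eqref{eq:entry}. After
Lemma~\ref{lem:cross}, we have a plane graph $H$ of size $N\lambda$ with
\[
Z_k(H,P)=2^m\sum_{\bi\in[N]^k}\det\Big(A^*+\sum_{t=1}^kA_{t,i_t}\Big)
\equiv2^mD_j\pmod{q_j}\qquad\text{for all }j\in[N].
\]
This integer has $N\lambda$ bits, and from it we get all $D_j$ in time
$N\lambda$.

Only $m^2$ edges of $H$ have weights other than $\pm1$, and we remove these
next. An edge of weight $0$ is deleted. Parallel edges add their weights. A path
with weights $\alpha,1,\beta$ whose inner vertices are not permitted acts as an
edge of weight $\alpha\beta$. By Horner's rule, a positive weight with $\ell$
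bits can thus be replaced by a plane bipartite gadget with $\OO(\ell)$ edges of
weight $1$. Odd subdivisions then make the graph simple.

Finally, attach to each vertex $v\in C\setminus P$ a path $v,u,v'$ with new
vertices $u\in R$ and $v'\in C$, where $w(vu)=-1$ and $w(uv')=1$. Every matching
with $k$ defects covers $u$. If $v$ is matched by an old edge, then $uv'$ is
forced. Otherwise, the two choices for $u$ each leave one defect, and their
weights cancel. So the total weight of all matchings with $k$ defects in the
final graph is $Z_k(H,P)$.

This graph is planar and has $N\lambda$ vertices and weights $\pm1$. The assumed
algorithm therefore solves $\CubeDet$ in time $N^{k+1-\varepsilon}\lambda$, which
gives $\sigma\le1-\varepsilon/(k+1)$.
\end{proof}

\end{document}
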